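\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\strip}{\mathcal{S}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bhat}{\widehat{\mathbf{b}}}
\newcommand{\spin}{\mathfrak{s}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

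\title{Normal forms for bounding chains in knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanselman represented the knot Floer complex and flip map of a nullhomologous knot by an immersed curve with a bounding chain. The curve is unique, but the chain was known only up to an equivalence defined by Floer pairings. We put the whole chain in a normal form, over any field. Normal chains are equivalent only when they are equal, and their parts of weight less than $n$ classify the complex and flip map modulo $(UV)^n$. The normal form is given by a reduction procedure, and we show that any normal form must include one for pairs of matrices under simultaneous similarity. We also show that arbitrarily high weights matter for knots in $S^3$: for every $n$ there is a knot with nonzero $\Upsilon$ whose complex modulo $(UV)^n$ has the complex of the unknot as a summand. In particular, there are knots with $\varepsilon=0$ and $\Upsilon\neq0$.
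\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a nullhomologous knot in a closed 3-manifold $Y$, let $\spin$ be a spin$^c$ structure on $Y$, and let $\F$ be a field. Knot Floer homology \cite{OS:knots,Ras} gives a bigraded complex $CFK(Y,K;\spin)$ over $\sR=\F[U,V]$ and a flip map $\Psi_\spin$. Hanselman \cite[Theorems 1.1 and 1.2]{H} encoded both by an immersed multicurve $\Gamma$ in a marked cylinder, decorated with a bounding chain $\bb$. The chain is a linear combination of self-intersection points of $\Gamma$, and it splits into layers
\[
\bb=\bhat+\bb_1+\bb_2+\cdots.
\]
Here $\bhat$ is supported on points of degree $0$ and $\bb_k$ on points of degree $-2k$. A polygon that turns at a point of $\bb_k$ picks up a factor of $W^k$, where $W=UV$, so we say that this layer has \emph{weight} $k$.

Hanselman proved that $\Gamma$ and $\bhat$, which record the quotient by $W$, are unique. The remaining layers are determined only up to equivalence in the Fukaya category, which in \cite{H} means having the same Floer homology with every decorated curve. He asked for a normal form in which the whole chain is unique \cite[Question 12.2]{H}, and his recent survey lists this as open \cite[Section 1]{H:survey}. In this paper we construct such a normal form, and we show that the layers of positive weight carry new information about knots in $S^3$.

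As in \cite{H}, complexes are assumed to have an integer bigrading. Up to a fixed overall shift, this holds whenever $\spin$ is torsion.

\subsection{Normal bounding chains}

We single out a class of bounding chains, called \emph{normal}, in Definition \ref{def:normal}. The definition uses conventions that are fixed once and for all: a drawing of each $(\Gamma,\bhat)$, an ordering of its self-intersection points, and rules for breaking ties in linear algebra. They play the role that a monomial order plays for Gr\"obner bases, and they do not depend on the layers of positive weight.

\begin{theorem}\label{thm:knots}
The complex $CFK(Y,K;\spin)$ and the flip map $\Psi_\spin$ are represented by exactly one decorated curve $(\Gamma,\bb)$ with $\bb$ normal. Thus the coefficient in $\bb$ of every self-intersection point of $\Gamma$ is an invariant of $(Y,K;\spin)$.
\end{theorem}

This is a special case of a structure theorem for \emph{pairs} $(C,\Psi)$ consisting of a bigraded complex and a flip map.

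\begin{theorem}\label{thm:main}
Every pair is represented by exactly one decorated curve with a normal bounding chain. Let $(\Gamma,\bb)$ and $(\Gamma',\bb')$ be the normal representatives of pairs $D$ and $D'$.
\begin{enumerate}
\item For each $n\ge1$, the pairs $D$ and $D'$ are homotopy equivalent modulo $W^n$ if and only if $(\Gamma,\bhat)=(\Gamma',\bhat')$ and $\bb_k=\bb'_k$ for all $k<n$.
\item The two decorated curves are equivalent in the Fukaya category if and only if they are equal.
\item If $D$ is represented by some bounding chain on $\Gamma$ that agrees with $\bb$ below weight $k$ and vanishes in weight $k$, then $\bb_k=0$.
\end{enumerate}
\end{theorem}

For a complex of rank $r$, the normal form is reached in at most $2r^2$ reduction steps. Over an algebraically closed field, each step either solves a linear system or puts a single matrix in rank or rational canonical form. Over other fields a third kind of step can occur, which is a finite search when $\F$ is finite.

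The chains $\bhat$ have a closed-form classification by local systems. Nothing similar can be expected for $\bb$, because the problem is wild.

\begin{theorem}\label{thm:wild}
For each $r$ there is a family of pairs $D(X,Y)$, indexed by pairs of $r\times r$ matrices over $\F$, all with the same $(\Gamma,\bhat)$, such that $D(X,Y)\simeq D(X',Y')$ if and only if $(X,Y)$ and $(X',Y')$ are simultaneously similar. The complexes are symmetric in $U$ and $V$ and have the horizontal and vertical homology of a knot in $S^3$.
\end{theorem}

\subsection{Knots with essential bounding chains}

For small knots the curve determines the chain up to equivalence, and \cite[Section 12.2]{H} reports no knot for which this fails. We show that it fails in arbitrarily high weight, and that the lost information is visible in concordance invariants.

\begin{theorem}\label{thm:examples}
Let $\F=\Z/2\Z$. For every $n\ge1$ there is a knot $K_n\subset S^3$ such that $CFK(K_n)/W^n$ has $\sR/W^n$, generated in bigrading $(0,0)$, as a direct summand, but $\Upsilon_{K_n}(1)\neq0$. The curve of $K_n$ carries a second normal bounding chain, which agrees with that of $K_n$ below weight $n$ and represents a complex with $\Upsilon\equiv0$.
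\end{theorem}

\begin{corollary}\label{cor:epsilon}
There are knots in $S^3$ with $\varepsilon=0$ and $\Upsilon\not\equiv0$. Moreover, the image under $\Upsilon$ of the subgroup of the concordance group on which $\varepsilon$ vanishes has infinite rank.
\end{corollary}

\subsection{Relationship to earlier work}

The classification modulo $W$ by curves with local systems comes from \cite{HRW,KWZ}, and from \cite{H} in the presence of flip maps. The question of which complexes modulo $W$ lift to $\sR$ was raised in \cite{DHST} and studied by Popovi\'c \cite{Pop}. Theorem \ref{thm:main} classifies the lifts. Our geometric input is Hanselman's construction of bounding chains and his pairing theorem. The reduction step in Lemma \ref{lem:step} is that of Belitskii's algorithm \cite{Bel}, as developed by Sergeichuk \cite{Ser}. What we add is that this reduction can be carried out on the coefficients of a bounding chain, one weight at a time. The passage from Floer pairings to homotopy equivalence uses a theorem of Auslander \cite{Aus,Bon}. Theorem \ref{thm:wild} rests on the classical five subspace problem.

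Ozsv\'ath, Stipsicz and Szab\'o \cite[Section 9]{OSS} gave an abstract complex with $\varepsilon=0$ and $\Upsilon\not\equiv0$. To our knowledge no knot with this property was known. Knots with $\Upsilon\equiv0$ and $\varepsilon\ne0$ were found by Hom \cite{Hom:note} and Wang \cite{Wang}. Our examples are satellites. The companions are sums of torus knots, in the spirit of \cite{HW,Truong}, and the patterns come from generalized Whitehead links that appear in \cite{Liu}. The use of a cobordism map that is nontrivial only after truncation is related to the relative adjunction inequalities of Hedden and Raoux \cite{HR}.

\subsection{An example}

The following complexes are adapted from \cite[Examples 12.1 and 12.3]{H}. For $a\ge1$ and $t\in\F$, take generators $c,e_1,e_2,e_0,d$ with
\[
\partial c=U^ae_1+V^ae_2+tWd,\qquad \partial e_1=V^ae_0,\qquad \partial e_2=-U^ae_0.
\]
The curve consists of a figure eight and a horizontal line, and $t$ is the coefficient of a crossing between them. For $a=1$, replacing $e_2$ by $e_2+tUd$ removes the diagonal arrow, so the normal chain is zero by Theorem \ref{thm:main}(3). For $a=2$, rescaling $d$ identifies all nonzero values of $t$, but no change of basis makes $t$ zero. In general a reduction step treats a whole matrix of coefficients at once, using only those changes of basis that preserve the earlier steps.

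\subsection{Organization}

Section \ref{sec:prelim} sets up the algebra and collects what we need from \cite{H}. Section \ref{sec:pairing} shows that Floer pairings determine a pair up to homotopy equivalence. Theorems \ref{thm:knots} and \ref{thm:main} are proved in Section \ref{sec:normal}, Theorem \ref{thm:wild} in Section \ref{sec:wild}, and Theorem \ref{thm:examples} and its corollary in Section \ref{sec:knots}. Section \ref{sec:further} discusses what remains open.

\section{Complexes, flip maps and curves}\label{sec:prelim}

\subsection{Pairs}

A \emph{complex} is a finitely generated free $\sR$-module $C$ with a bigrading $(\gr_w,\gr_z)$ and a differential of bidegree $(-1,-1)$. The variables $U$ and $V$ have bidegrees $(-2,0)$ and $(0,-2)$, and the Alexander grading $\frac12(\gr_w-\gr_z)$ is integral. Write $\mm=(U,V)$. A complex is \emph{reduced} if $\partial C\subset\mm C$, and every complex is homotopy equivalent to a reduced one.

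Setting $U=1$ and $V=W$ gives the horizontal complex $C^h$ over $\F[W]$, graded by $\gr_z$. Setting $V=1$ and $U=W$ gives the vertical complex $C^v$, graded by $\gr_w$. We use the same superscripts for maps. A \emph{pair} is $D=(C,\Psi)$, where $\Psi\colon C^h\to C^v$ is a homotopy equivalence of degree zero. This is the same information as a flip map in \cite[Section 2.1]{H}.

A morphism of degree $j$ from $D$ to $D'$ consists of a map $f\colon C\to C'$ of bidegree $(j,j)$ and a map $h\colon C^h\to C'^v$ of degree $j+1$. Morphisms form a complex $\Mor(D,D')$ with differential
\[
(f,h)\longmapsto\bigl(\partial(f),\ f^v\Psi-\Psi'f^h-\partial(h)\bigr),
\]
where $\partial(\cdot)$ is the graded commutator with the differentials. This complex is finite dimensional in each degree and vanishes in large degrees. Put $\Hom(D,D')=H_0\Mor(D,D')$. Morphisms of degree zero compose by
\[
(f,h)(f',h')=(ff',\ f^vh'+hf'^h),
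\]
and a \emph{homotopy equivalence} is an invertible element of $\Hom$. A closed morphism $(f,h)$ of degree zero has a cone. This is the complex $\Cone(f)$ with the triangular flip map assembled from $\Psi$, $h$ and $\Psi'$. Applying $\Mor(-,D)$ to a cone gives the usual long exact sequence. All of these notions also make sense modulo $W^n$.

Now fix a bigraded free module $C$. Let $\Lambda$ be the algebra of all $(f,h)$ of degree zero from $C$ to itself. Let $M$ be the space of all $(d,\psi)$ where $d\colon C\to C$ has bidegree $(-1,-1)$ and $\psi\colon C^h\to C^v$ has degree zero. Both are finite dimensional, and $M$ is a $\Lambda$-bimodule by
\[
(f,h)(d,\psi)=(fd,\ f^v\psi-hd^h),\qquad (d,\psi)(f,h)=(df,\ \psi f^h+d^vh).
\]
We write $[a,x]=ax-xa$ for $a\in\Lambda$ and $x\in M$. Let $M^k\subset M$ consist of the elements divisible by $W^k$, and let $I\subset\Lambda$ consist of the elements divisible by $W$. The $M^k$ are sub-bimodules that vanish for large $k$. The ideal $I$ is nilpotent, and
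\begin{equation}\label{eq:filtration}
IM^k+M^kI\subset M^{k+1}.
\end{equation}
A pair with underlying module $C$ is an element of $M$.

\begin{lemma}\label{lem:conjugacy}
Suppose $x,x'\in M$ are reduced pairs modulo $W^n$. They are homotopy equivalent modulo $W^n$ if and only if $x'\equiv gxg^{-1}\pmod{M^n}$ for some $g\in\Lambda^\times$. Likewise, two reduced pairs in $M$ are homotopy equivalent if and only if they are conjugate.
\end{lemma}

\begin{proof}
The equation $gx=x'g$ says exactly that $g=(f,h)$ is a closed morphism from $x$ to $x'$. Maps defined modulo $W^n$ have homogeneous lifts. A homotopy equivalence of reduced complexes is invertible modulo $\mm$, so any homogeneous lift of it is invertible. Finally, $(f,h)$ is a unit exactly when $f$ is invertible.
\end{proof}

\subsection{Decorated curves}

We refer to \cite{H} for decorated curves and their Floer homology, which we always regard as graded. We use the following results.

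\begin{theorem}[{\cite[Theorem 1.2 and Propositions 8.1, 10.3 and 10.6]{H}}]\label{thm:H}\leavevmode
\begin{enumerate}
\item[(a)] Every pair $D$ is represented by a decorated curve $(\Gamma,\bb)$ with $\bhat$ of local system type. The homotopy class of $(\Gamma,\bhat)$ and the homotopy type of $D$ modulo $W$ determine each other.
\item[(b)] If $\vartheta$ and $\vartheta'$ represent $D$ and $D'$, then $HF(\vartheta',\vartheta)\cong H_*\Mor(D,D')$.
\end{enumerate}
\end{theorem}

In \cite{H}, part (b) is stated for the cone of $f\mapsto f^v+\Psi'f^h\Psi^{-1}$, using reduced models of the horizontal and vertical complexes. Composition with $\Psi$ gives our form, up to a fixed grading shift and the sign of $\Psi$. Neither matters below, since $D$ will range over all pairs.

We draw curves in the position in which \cite[Section 9.3]{H} constructs the bounding chain. Cut the cylinder into a marked strip $\strip$ and an unmarked strip $\sF$. We say that $\Gamma$ is in \emph{split position} if
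\begin{itemize}
\item $\Gamma\cap\strip$ is in almost simple position \cite[Definition 6.2]{H}, and
\item $\Gamma\cap\sF$ consists of arcs across $\sF$, bundled according to grading, and arcs from different bundles cross exactly once.
\end{itemize}
For a knot in $S^3$ there is only one arc in $\sF$, so this is just almost simple position. Fix one such drawing of each $(\Gamma,\bhat)$.

For $k\ge1$ let $\sP_k$ be the set of self-intersection points of degree $-2k$, omitting crossings of oppositely oriented arcs in $\sF$. Fix an ordering of each $\sP_k$. A \emph{collection} is a sum $\bb=\bhat+\sum_{k\ge1}\bb_k$ with $\bb_k\in\F^{\sP_k}$. We write $\bb_{<k}$ for the collection obtained by deleting the layers of weight at least $k$.

Let $C$ be the free module on the intersections of $\Gamma$ with the vertical line $\mu$ through the marked points. Let $E^h$ and $E^v$ be the free $\F[W]$-modules on the intersections of $\Gamma$ with the right and left edges of $\strip$. A collection gives a map $\partial_\bb\colon C\to\mm C$, which counts bigons in $\strip$. It also gives a map $\psi_\bb\colon E^h\to E^v$, which counts paths across $\sF$.

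Sliding $\mu$ to either edge of $\strip$ is a fixed finite sequence of basis changes and cancellations \cite[Sections 3.4 and 5.2]{H}. For $\bullet\in\{h,v\}$, the usual cancellation formulas give maps $\pi^\bullet_\bb\colon C^\bullet\to E^\bullet$, $\iota^\bullet_\bb\colon E^\bullet\to C^\bullet$ and $\eta^\bullet_\bb\colon C^\bullet\to C^\bullet$ with
\begin{equation}\label{eq:side}
\pi\iota=1,\qquad \eta\iota=0,\qquad \pi\eta=0.
\end{equation}
If $\partial_\bb^2=0$, then $E^\bullet$ is a complex, $\pi$ and $\iota$ are chain maps, and $1-\iota\pi=\partial(\eta)$. Put
\[
x(\bb)=(\partial_\bb,\ \iota^v_\bb\psi_\bb\pi^h_\bb)\in M.
\]

The decorations built in \cite[Section 9.3]{H} are collections whose part in $\strip$ is a bounding chain and for which $\psi_\bb$ is a chain map. Throughout this paper, a \emph{bounding chain on $\Gamma$} means a collection of this kind. For such a $\bb$, the decorated curve $(\Gamma,\bb)$ represents the pair $x(\bb)$.

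We need a relative form of Hanselman's existence theorem. It is obtained by starting his induction partway through.

\begin{proposition}\label{prop:relative}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] There is a linear map $\theta_k\colon\F^{\sP_k}\to M^k/M^{k+1}$ such that, for every collection $\bb$,
\[
x(\bb)\equiv x(\bb_{<k})+\theta_k(\bb_k)\pmod{M^{k+1}}.
\]
\item[(b)] Let $\bb$ be a collection, and let $y\in M$ be a pair with $y\equiv x(\bb)\pmod{M^k}$. Then there are a bounding chain $\bb'$ and an element $g\in1+I$ such that $\bb'_{<k}=\bb_{<k}$ and $x(\bb')=gyg^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every matrix entry of $\partial_\bb$, $\psi_\bb$, $\pi_\bb$, $\iota_\bb$ and $\eta_\bb$ is a polynomial in the quantities $b_pW^j$, where $b_p$ is the coefficient of $p\in\sP_j$. A monomial in these quantities that involves a point of weight at least $k$ vanishes modulo $W^{k+1}$, unless it is a single $b_pW^k$. This proves (a).

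For (b), write $y=(\partial,\Psi)$. The induction in \cite[Section 9.2]{H} orders the entries of $\partial$ by the largest power of $W$ dividing the corresponding monomial. Its inductive step \cite[Proposition 9.1]{H} takes any collection that is correct on an initial segment of the entries and corrects the next entry. In every case of that proof, an entry with power $W^j$ is corrected by adding turning points of weight $j$ and by changes of basis that are the identity modulo $W^j$. If we start from $\bb$, only $j\ge k$ occurs. We obtain the part of $\bb'$ in $\strip$, together with an automorphism $f\equiv1\pmod{W^k}$ such that $f\partial f^{-1}=\partial_{\bb'}$. Since $\partial_{\bb'}^2=0$, this part of $\bb'$ is a bounding chain by \cite[Proposition 6.9]{H}.

Let $\pi,\iota,\eta$ be the maps associated with $\bb'$. They agree with those of $\bb$ modulo $W^k$. Put $\Psi'=f^v\Psi(f^h)^{-1}$ and $\psi'=\pi^v\Psi'\iota^h$. Then $\psi'$ is a chain map. Modulo $W^k$ we have $\Psi'\equiv\iota^v\psi_\bb\pi^h$, and hence $\psi'\equiv\psi_\bb$.

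The matrix $\psi_\bb$ is a product of invertible factors determined by $\bhat$ and one elementary matrix for each crossing of like-oriented arcs from different bundles. These crossings correspond bijectively to the matrix positions in which the gradings allow a positive power of $W$. We can therefore solve $\psi_{\bb'}=\psi'$ for the coefficients in $\sF$ one weight at a time, starting at weight $k$.

Finally, $\Psi'-\iota^v\psi'\pi^h=\partial(h)$ for $h=\eta^v\Psi'+\iota^v\pi^v\Psi'\eta^h$. By \eqref{eq:side}, $h$ vanishes modulo $W^k$. Take $g=(1,h)(f,0)$.
\end{proof}

\section{Floer pairings determine the pair}\label{sec:pairing}

Homotopy equivalent pairs give equivalent decorated curves \cite[Proposition 10.5]{H}. Here we prove the converse. We use the following theorem of Auslander \cite{Aus,Bon}. If $Q_1$ and $Q_2$ are finite dimensional modules over a finite dimensional algebra, and $\dim\Hom(Q,Q_1)=\dim\Hom(Q,Q_2)$ for every finite dimensional module $Q$, then $Q_1\cong Q_2$.

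\begin{proposition}\label{prop:complete}
If decorated curves representing $D_1$ and $D_2$ are equivalent in the Fukaya category, then $D_1\simeq D_2$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:H}, $\dim H_j\Mor(X,D_i)$ is independent of $i$ for every pair $X$ and every $j$. Let $u\colon X\to X'$ be a closed morphism of degree zero, and let $r^i_j$ be the rank of
\[
u^*\colon H_j\Mor(X',D_i)\to H_j\Mor(X,D_i).
\]
The long exact sequence gives
\[
\dim H_j\Mor(\Cone(u),D_i)=\dim H_j\Mor(X',D_i)+\dim H_{j+1}\Mor(X,D_i)-r^i_j-r^i_{j+1}.
\]
So $r^i_j+r^i_{j+1}$ is independent of $i$. Since $r^i_j=0$ for large $j$, downward induction gives $r^1_0=r^2_0$.

Put $D=D_1\oplus D_2$ and $E=\Hom(D,D)$, and let $Q_i$ be the right $E$-module $\Hom(D,D_i)$. Any finite dimensional right $E$-module $Q$ is the cokernel of a map $E^a\to E^b$, and this map is induced by a morphism $u\colon D^a\to D^b$. Then $\Hom_E(Q,Q_i)$ is the kernel of $u^*\colon\Hom(D^b,D_i)\to\Hom(D^a,D_i)$. Its dimension is independent of $i$ by the previous paragraph, so $Q_1\cong Q_2$. The functor $\Hom(D,-)$ is fully faithful on summands of $D$, so $D_1\simeq D_2$.
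\end{proof}

Together with Lemma \ref{lem:conjugacy}, this gives a finite criterion for equivalence. Bounding chains $\bb$ and $\bb'$ on $\Gamma$ are equivalent exactly when the linear system $g\,x(\bb)=x(\bb')\,g$ has an invertible solution $g\in\Lambda$.

\section{The normal form}\label{sec:normal}

Fix $(\Gamma,\bhat)$. We normalize the layers of a bounding chain in order of increasing weight.

\subsection{Changing one layer}

Let $\bb$ be a bounding chain, let $k\ge1$, and put $x_0=x(\bb_{<k})$. Define
\begin{align*}
X_k&=x_0+M^k,\\
\Lambda_k&=\{a\in\Lambda: [a,x_0]\in M^k\},\\
Z_k&=M^{k+1}+\{[a,x_0]: a\in\Lambda_k\cap I\}.
\end{align*}
These depend only on $\bb_{<k}$. If $X\subset X_k$ is a coset of a subspace containing $M^{k+1}$, put
\[
\sL(X)=\{c\in\F^{\sP_k}: x(\bb_{<k}+c)\in X\}.
\]
By Proposition \ref{prop:relative}(a), this set is empty or an affine subspace.

Call $p\in\sP_k$ a \emph{pivot} of an affine subspace if it is the first nonzero coordinate of a difference of two of its elements. By Gaussian elimination, exactly one element of the subspace vanishes at all pivots. We call it the \emph{echelon element}. It is $0$ if the subspace contains $0$.

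\begin{lemma}\label{lem:layer}\leavevmode
\begin{enumerate}
\item[(a)] $\Lambda_k$ is a subalgebra, and $\Lambda_k^\times$ acts on $X_k$ by conjugation. Any $g\in\Lambda^\times$ that conjugates some element of $X_k$ into $X_k$ lies in $\Lambda_k^\times$.
\item[(b)] $Z_k$ is a $\Lambda_k$-sub-bimodule of $M^k$. The orbits of $1+(\Lambda_k\cap I)$ on $X_k/M^{k+1}$ are the cosets of $Z_k/M^{k+1}$.
\item[(c)] For every $g\in\Lambda_k^\times$, the set $\sL(gx(\bb)g^{-1}+Z_k)$ is nonempty. Each of its elements is the $k$th layer of a bounding chain that agrees with $\bb$ below weight $k$ and represents the same pair up to homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $[a,x_0]\in M^k$ is unchanged if $x_0$ is replaced by any $y\in X_k$. Part (a) then follows from the identities
\[
[aa',y]=a[a',y]+[a,y]a',\qquad gyg^{-1}-y=[g,y]g^{-1},
\]
and from the fact that a finite dimensional subalgebra contains the inverses of its invertible elements.

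Let $a\in\Lambda_k\cap I$ and $a'\in\Lambda_k$. By \eqref{eq:filtration}, modulo $M^{k+1}$ we have
\[
[a'a,x_0]\equiv a'[a,x_0],\qquad [aa',x_0]\equiv[a,x_0]a',\qquad (1+a)y(1+a)^{-1}\equiv y+[a,x_0]
\]
for all $y\in X_k$. This proves (b).

For (c), apply Proposition \ref{prop:relative}(b) to $y=gx(\bb)g^{-1}$. We get a bounding chain $\bb'$ with $\bb'_{<k}=\bb_{<k}$ such that $x(\bb')$ is conjugate to $y$ by an element of $1+I$. By (a) this element lies in $\Lambda_k$. Hence $x(\bb')\in y+Z_k$ by (b), and $\bb'_k\in\sL(y+Z_k)$.

Now let $c$ be any element of $\sL(y+Z_k)$. By (b), $x(\bb_{<k}+c)$ is congruent modulo $M^{k+1}$ to a conjugate of $y$. Proposition \ref{prop:relative}(b), with $k+1$ in place of $k$, gives the required bounding chain.
\end{proof}

\subsection{Reduction steps}

It remains to choose one element in each orbit of $\Lambda_k^\times$ on $X_k/Z_k$. A \emph{stage} $(A,X)$ consists of a subalgebra $A\subset\Lambda_k$ and a coset $X=y+N\subset X_k$, where $N$ is an $A$-sub-bimodule with $Z_k\subset N\subset M^k$ and $[A,y]\subset N$. The group $A^\times$ acts on $X$ by conjugation. The initial stage is $(\Lambda_k,X_k)$.

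If $N\ne Z_k$, choose a maximal $A$-sub-bimodule $N'\subsetneq N$ containing $Z_k$. The next lemma is Belitskii's reduction step \cite{Bel,Ser}, stated without coordinates.

\begin{lemma}\label{lem:step}\leavevmode
\begin{enumerate}
\item[(a)] For $X'=y'+N'$ in $X/N'$, put $A'=\{a\in A:[a,y']\in N'\}$. Then $(A',X')$ is a stage that does not depend on the choice of $y'\in X'$, and $A'^\times$ is the stabilizer of $X'$ in $A^\times$.
\item[(b)] The group $1+\rad A$ acts on $X/N'$ either transitively or trivially.
\item[(c)] Suppose that it acts trivially, and that the simple factors of $A/\rad A$ acting on $N/N'$ are matrix algebras over $\F$. Then $A^\times$ has a fixed point in $X/N'$. With this point as origin, $X/N'$ is a space of matrices on which $A^\times$ acts either by all row and column operations or by all similarities.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is proved in the same way as Lemma \ref{lem:layer}(a).

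The bimodule $S=N/N'$ is simple, so $\rad A$ annihilates it on both sides. Consider the derivation $\delta\colon A\to S$ given by $\delta(a)=[a,y]$. Its restriction to $\rad A$ is a bimodule map that does not depend on $y\in X$. For $r\in\rad A$, the element $1+r$ acts on $X/N'$ by translation by $\delta(r)$. The image $\delta(\rad A)$ is $S$ or $0$, which gives (b).

If the image is $0$, then $\delta$ descends to $A/\rad A$, and it vanishes on the simple factors that annihilate $S$ on both sides. Derivations of a product of matrix algebras are inner. So $\delta=[\,\cdot\,,s]$ for some $s\in S$, and $y-s$ is a fixed point. A simple $(\mathrm{Mat}_m(\F),\mathrm{Mat}_{m'}(\F))$-bimodule is the space of $m\times m'$ matrices, and $A^\times$ surjects onto $(A/\rad A)^\times$. The two alternatives in (c) arise according to whether the factors acting on the left and on the right are different or the same.
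\end{proof}

In each orbit of $A^\times$ on $X/N'$ we \emph{select} one element, using the first of the following rules that applies.
\begin{enumerate}
\item[(R1)] If $\sL(X)$ is nonempty with echelon element $c$, and the orbit contains the class of $x(\bb_{<k}+c)$, select that class.
\item[(R2)] In the situation of Lemma \ref{lem:step}(c), select the matrix in rank normal form or in rational canonical form.
\item[(R3)] Otherwise, select the lexicographically least element, using affine coordinates on $X/N'$ and a fixed well-ordering of $\F$.
\end{enumerate}
The choices of $N'$, origin and coordinates are fixed as functions of the stage alone.

Start at the initial stage and pass repeatedly to $(A',X')$, with $X'$ a selected element, until $N=Z_k$. We call the cosets of $Z_k$ reached in this way \emph{terminal}.

\begin{lemma}\label{lem:terminal}
Each orbit of $\Lambda_k^\times$ on $X_k/Z_k$ contains exactly one terminal coset.
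\end{lemma}

\begin{proof}
We prove the analogous statement for every stage $(A,X)$, by induction on $\dim N/Z_k$. It is trivial if $N=Z_k$. Otherwise, an orbit $\mathcal O$ in $X/Z_k$ projects to an orbit in $X/N'$, which contains exactly one selected element $X'$. By Lemma \ref{lem:step}(a), the members of $\mathcal O$ that lie in $X'$ form a single orbit of $A'^\times$. The inductive hypothesis applies to this orbit.
\end{proof}

\begin{definition}\label{def:normal}
A bounding chain $\bb$ is \emph{normal in weight $k$} if the coset $x(\bb)+Z_k$ is terminal and $\bb_k$ is the echelon element of $\sL(x(\bb)+Z_k)$. It is \emph{normal} if it is normal in every weight $k\ge1$.
\end{definition}

By Proposition \ref{prop:relative}(a), normality in weight $k$ depends only on the layers of weight at most $k$.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorems \ref{thm:knots} and \ref{thm:main}]
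Let $D$ be a reduced pair, and let $(\Gamma,\bhat)$ be its curve. By Lemma \ref{lem:conjugacy} we may regard $D$ as an element of $M$ congruent to $x(\bhat)$ modulo $M^1$. By Proposition \ref{prop:relative}(b), it is represented by a bounding chain $\bb$.

Suppose that $\bb$ is normal in all weights less than $k$. By Lemma \ref{lem:terminal}, there is $g\in\Lambda_k^\times$ for which $X=gx(\bb)g^{-1}+Z_k$ is terminal. Apply Lemma \ref{lem:layer}(c) to the echelon element of $\sL(X)$. The resulting chain represents $D$ and is normal in all weights up to $k$. For large $k$ we have $M^k=0$ and $\sP_k=\emptyset$, so this process ends with a normal chain.

We next prove (1). If the curves agree and $\bb_{<n}=\bb'_{<n}$, then $x(\bb)\equiv x(\bb')\pmod{M^n}$ by Proposition \ref{prop:relative}(a).

Conversely, suppose that $D\simeq D'$ modulo $W^n$. Then $(\Gamma,\bhat)=(\Gamma',\bhat')$ by Theorem \ref{thm:H}(a), and $x(\bb')\equiv gx(\bb)g^{-1}\pmod{M^n}$ for some $g\in\Lambda^\times$. Let $k<n$, and assume by induction that $\bb_{<k}=\bb'_{<k}$. The two chains then have the same $X_k$, $\Lambda_k$ and $Z_k$, and the same terminal cosets. By Lemma \ref{lem:layer}(a), $g$ lies in $\Lambda_k^\times$. Since $M^n\subset Z_k$, the terminal cosets $x(\bb)+Z_k$ and $x(\bb')+Z_k$ lie in one orbit, so they are equal. Thus $\bb_k$ and $\bb'_k$ are both the echelon element of the same affine subspace. This proves (1).

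Taking $n$ large in (1) shows that the normal representative is unique. This gives Theorem \ref{thm:knots}, since the homotopy type of $(CFK(Y,K;\spin),\Psi_\spin)$ is an invariant. Part (2) follows from uniqueness and Proposition \ref{prop:complete}.

For (3), note that if a coset $X$ contains $x_0$, then the echelon element of $\sL(X)$ is $0$. Rule (R1) therefore shows that $x_0+Z_k$ is terminal. Under the hypothesis of (3), Lemmas \ref{lem:conjugacy} and \ref{lem:layer}(a) put this coset in the orbit of $x(\bb)+Z_k$. The two cosets are then equal, so $\bb_k=0$.
\end{proof}

\begin{remark}\label{rem:steps}
If $C$ has rank $r$, the total number of reduction steps is at most $\dim M\le2r^2$. By Lemma \ref{lem:layer}(c), the set $\sL(X)$ is nonempty at every stage met while normalizing a bounding chain. Hence (R1) applies whenever the action is transitive, and (R3) is never needed over an algebraically closed field.

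Over any field, (R3) is also unnecessary when $\Lambda_1/\rad\Lambda_1$ is a product of copies of $\F$. This holds when the pair modulo $W$ is a sum of distinct absolutely indecomposable pairs. The property passes to subalgebras, so each step then involves a single scalar. Over $\Z/2\Z$, this scalar is either set by (R1) or cannot be changed.
\end{remark}

\section{A wild family}\label{sec:wild}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Put $H_0=\F^r\oplus\F^r$ and $H_1=\dots=H_5=\F^r$. Define injections $\alpha_i\colon H_i\to H_0$ by sending $v$ to
\[
(v,0),\quad(0,v),\quad(v,v),\quad(v,Xv),\quad(v,Yv),
\]
respectively. An automorphism of $H_0$ that preserves the first three images has the form $g\oplus g$. So two such systems of maps are isomorphic exactly when the pairs of matrices are simultaneously similar.

Let $E=\bigoplus_{i=0}^5H_i\otimes\sR$, with $H_0$ in bigrading $(12,-12)$ and with $\partial|_{H_i}=U^iV^{6-i}\alpha_i$ for $1\le i\le5$. Let $B$ be the Koszul complex on $U^7$ and $V^7$, with its degree zero generator $e$ in bigrading $(0,0)$. The generators of $G=E\otimes B$ have Alexander gradings between $1$ and $23$. Let $\overline G$ be obtained from $G$ by exchanging $U$ with $V$ and $\gr_w$ with $\gr_z$, and put
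\[
C(X,Y)=\sR\oplus G\oplus\overline G.
\]
Both $G$ and $\overline G$ become contractible when $U=1$ or $V=1$. The identity on the first summand is therefore a flip map, and this defines $D(X,Y)$. Every $U^iV^{6-i}$ is divisible by $W$. So the pair modulo $W$, and hence $(\Gamma,\bhat)$, does not depend on $(X,Y)$.

Similar pairs of matrices give isomorphic pairs $D(X,Y)$. Conversely, the complexes are reduced, so a homotopy equivalence is an isomorphism. Let $f_0$ be its constant term. All entries of the differentials have total degree at least $6$ in $U$ and $V$, so $f_0$ intertwines the coefficients of each monomial $U^iV^{6-i}$.

The grading $\frac12(\gr_w+\gr_z)$ is $0$ on $H_0\otimes e$, is $-5$ on $H_i\otimes e$ for $i\ge1$, and is at most $-6$ on the other generators of $G$. The spaces $H_1\otimes e,\dots,H_5\otimes e$ have distinct Alexander gradings. Generators outside $G$ have nonpositive Alexander grading. Hence $f_0$ preserves each $H_i\otimes e$, and it restricts to an isomorphism of the two systems $(\alpha_i)$.
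\end{proof}

\section{Essential bounding chains for knots in $S^3$}\label{sec:knots}

In this section $\F=\Z/2\Z$. We write $C(K)$ for the knot Floer complex and $-K$ for the mirror of $K$. The summand of $C(K)$ in Alexander grading $s$ is denoted $A_s(K)$. It is a complex over $\F[W]$, graded by $\gr_w$. The generator of $HF^-(S^3)$ has degree $0$. Thus $d(Z,\spin)$ is the top degree of a nontorsion class in $HF^-(Z,\spin)$, and $-2V_0(K)$ is the top degree of a nontorsion class in $H_*A_0(K)$.

We use Livingston's description of $\Upsilon$ \cite{Liv}. Invert $U$ and $V$ in $C(K)$, and consider cycles of bigrading $(0,0)$ that are nonzero in homology. Then $\Upsilon_K(1)$ is the largest $e$ for which some such cycle is a sum of terms $U^aV^bx$ with $a+b\ge e$. In particular $\Upsilon_K(1)\ge-2V_0(K)$.

The complex $C(T_{2,2a+1})$ is the minimal free resolution of the ideal $\mm^a$, and $C(T_{3,4})$ is that of $\mathfrak a=(U^3,UV,V^3)$. The values of $\Upsilon(1)$ for these knots are $-a$ and $-2$.

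\subsection{Surgery formulas}

We use the following three facts.

\smallskip
\noindent\textbf{(F1)} \emph{The mapping cone formula} \cite{OS:integer,HL,MO}. Let $J$ be a nullhomologous knot in a rational homology sphere $Z$, and fix $\spin$. Then $CF^-(Z_{-1}(J),\spin)$ is homotopy equivalent to the cone of a map $\bigoplus_sA_s\to\bigoplus_sB_s$, where each $B_s$ is a copy of $C^v\simeq CF^-(Z,\spin)$. The map has components $v_s\colon A_s\to B_s$, which sets $V=1$, and $h_s\colon A_s\to B_{s-1}$, which sets $U=1$ and then applies the flip map. An element with $\gr_w=q$ has degree $q-s(s+1)$ if it lies in $B_s$, and degree $q-s(s+1)+1$ if it lies in $A_s$. For $Z=S^3$, the inclusion of $B_0$ induces the map of the surgery cobordism in a spin$^c$ structure with $c_1^2=-1$ \cite[Theorem 14.3]{MO}. The cone is finite dimensional in each degree, so no completion is needed.

\smallskip
\noindent\textbf{(F2)} \emph{Large surgeries} \cite{OS:knots,Ras}, \cite[Theorem 12.1]{MO}. Let $c_{N,s}$ be the $d$-invariant of $N$-surgery on the unknot in the spin$^c$ structure $s$. For $J\subset Z$ as above and $N$ large, $HF^-(Z_N(J),(\spin,s))$ is $H_*A_s$ shifted by $c_{N,s}$. For a two-component link with linking number zero in a homology sphere, let $A_{s,s'}$ be the part of the link Floer complex over $\F[U_1,V_1,U_2,V_2]$ in Alexander grading $(s,s')$. Then $HF^-$ of a large $(N,N')$-surgery, in the spin$^c$ structure $(s,s')$, is $H_*A_{s,s'}$ shifted by $c_{N,s}+c_{N',s'}$.

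\smallskip
\noindent\textbf{(F3)} \emph{Alternating links and connected sums.} Let $\delta$ denote $\gr_w$ minus the sum of the Alexander gradings. For a nonsplit alternating link with $\ell$ components and signature $\sigma$, the group $\widehat{HFL}$ is supported in $\delta=\frac12(\sigma-\ell+1)$ \cite[Theorem 1.3]{OS:links}. Connected sums give tensor products \cite[Theorem 1.4]{OS:links}, \cite{Zem:sums}.

\begin{lemma}\label{lem:d}
In the setting of \textup{(F1)}, put $d=d(Z,\spin)$. Suppose that $H_*A_s$ is supported in $\gr_w\le s+d-1$ for every $s$. Then $d(Z_{-1}(J),\spin)\le d$.
\end{lemma}

\begin{proof}
In the grading of the cone, $H_*A_s$ is supported in degrees at most $d-s^2$. So any class of degree greater than $d$ comes from $\bigoplus_sH_*B_s$. Since $s(s+1)\ge0$, every class of degree greater than $d$ in $H_*B_s$ is torsion.
\end{proof}

\subsection{The construction}

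Fix $n\ge1$. Put $j=3n-1$ and $a=6n-1$, and define
\[
G=\bigl(\#^{j}T_{3,4}\bigr)\,\#\,(-T_{2,2a+1}),\qquad Y=S^3_{+1}(-G).
\]
Let $X$ be the surgery cobordism from $S^3$ to $S^3_{-1}(G)=-Y$, with the spin$^c$ structure from (F1). Let $F_X\colon\F[W]\to CF^-(-Y)$ be its cobordism map.

\begin{lemma}\label{lem:companion}
We have $d(Y)\le-2$. The reduction of $F_X$ modulo $W^n$ is injective on homology.
\end{lemma}

\begin{proof}
The even integer $d(Y)=-2V_0(-G)$ is at most $\Upsilon_{-G}(1)=2j-a=-1$. This gives the first claim.

The complex $C(-T_{2,2a+1})$ is dual to the resolution of $\mm^a$. Evaluation on the generator corresponding to $V^a$ is a chain map from it to $\sR$, of bidegree $(0,-2a)$. Tensor this with $j$ copies of the augmentation $C(T_{3,4})\to\mathfrak a\subset\sR$. The result is a chain map $f\colon C(G)\to\sR$ of bidegree $(0,-2a)$. Its image lies in $\mathfrak a^j$, and $f^v$ is a homotopy equivalence.

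The map $f$ sends $A_s(G)$ into the span of the monomials $U^iV^{i+a+s}$ that lie in $\mathfrak a^j$. Give $U$ degree $2$ and $V$ degree $1$. Each generator of $\mathfrak a$ then has degree at least $3$, so these monomials satisfy $3i+a+s\ge3j$. For $s\le0$ this gives $3i\ge3n-2$, and hence $i\ge n$. So $f^vv_s$ is divisible by $W^n$. It follows that, for $s\le0$, the reduction of $v_s$ modulo $W^n$ is zero on homology. By the symmetry of $C(G)$, the same holds for $h_s$ when $s\ge0$.

The only maps into $B_0$ in the mapping cone are $v_0$ and $h_1$. The long exact sequence of the cone modulo $W^n$ therefore shows that the inclusion of $B_0/W^n$ is injective on homology. A chain map out of $\F[W]$ is determined up to homotopy by its effect on homology, so (F1) identifies this inclusion with $F_X$.
\end{proof}

For $m\ge1$, let $L_m$ be the plat closure of the pure 4-braid
\[
(\sigma_2^{-2}\sigma_1^{-2})^m\,\sigma_2^{2m}.
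\]
Orient the strands alternately up and down, so that each $\sigma_i^{-2}$ consists of two positive crossings. Let $P$ be the component containing the first two strands, and let $O$ be the other component. The link $L_1$ is the Whitehead link.

\begin{lemma}\label{lem:link}
The components of $L_m$ are unknots with linking number zero. Changing $m$ positive self-crossings of $P$ turns $L_m$ into the unlink. The group $\widehat{HFL}(L_m)$ is supported in $\delta=-m$.
\end{lemma}

\begin{proof}
Each component has one bridge. The crossings between the components are the letters $\sigma_2^{\pm1}$, whose exponents sum to zero. Changing one crossing in each $\sigma_1^{-2}$ makes the braid trivial. This proves the first two claims.

The standard Seifert surface of this two-bridge link is a linear plumbing of $2m$ positive Hopf bands and one annulus with $m$ full twists in the opposite sense. Its symmetrized Seifert matrix is tridiagonal, with diagonal $(-2,\dots,-2,2m)$ and off-diagonal entries $1$. The first $2m$ rows and columns form a negative definite block, whose Schur complement is $2m+\frac{2m}{2m+1}>0$. So the determinant is nonzero and $\sigma(L_m)=1-2m$. Two-bridge links are alternating, and the last claim follows from (F3).
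\end{proof}

Let $J\subset Y$ be the core of the surgery, so that $Y_{-1}(J)=S^3$. Let $\delta_J$ be the largest $\delta$-grading in which $\widehat{HFK}(Y,J)$ is nonzero. Choose $m\ge1$ with
\begin{equation}\label{eq:m}
m\ge\delta_J+1-d(Y).
\end{equation}
Place $L_m$ in a ball in $Y$ and form the link $(J\#O)\cup P$. The knot $J\#O$ is isotopic to $J$, so $-1$-surgery on it gives $S^3$. Let $K'\subset S^3$ be the image of $P$, and put $K_n=-K'$.

\subsection{The complex modulo $W^n$}

\begin{proposition}\label{prop:split}
There are a nontorsion cycle $z\in C(K_n)$ of bigrading $(0,0)$ and a chain map $\rho\colon C(K_n)\to\sR/W^n$ of bidegree $(0,0)$ such that $\rho(z)=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:link}, the knot $K'$ can be unknotted by changing positive crossings. So $K_n$ is obtained from the unknot by changing positive crossings to negative ones. Such changes do not increase $\nu^+$ \cite{BCG}, so $V_0(K_n)=0$. This gives the cycle $z$. It generates the homology of both $C(K_n)^v$ and $C(K_n)^h$.

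Attach a $-1$-framed 2-handle to $Y\times[0,1]$ along $J\#O$. Turned upside down, the resulting cobordism is $X$. It contains the annulus $P\times[0,1]$, which runs from $K_n$ to an unknot in $-Y$. The annulus is nullhomologous, because $P$ has linking number zero with $J\#O$. The 2-handle map on knot Floer complexes \cite{Zem:cob} is an $\sR$-linear chain map
\[
F\colon C(K_n)\longrightarrow CF^-(-Y)\otimes_{\F[W]}\sR.
\]
Setting $V=1$ recovers $F_X$. Since the annulus is nullhomologous, $F$ shifts both gradings by $\frac14(c_1^2-2\chi(X)-3\sigma(X))=0$ \cite{Zem:gr}.

The ring $\F[W]/W^n$ is injective as a module over itself. So the injection in Lemma \ref{lem:companion} has a left inverse on homology, and this left inverse extends from cycles to all chains. Its degree zero part is a chain map $\varphi\colon CF^-(-Y)\to\F[W]/W^n$ with $\varphi(F_X(1))=1$. Put $\rho=(\varphi\otimes1)F$. The element $\rho(z)$ has bigrading $(0,0)$, so it is a scalar. Setting $V=1$ shows that this scalar is $1$.
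\end{proof}

\subsection{The $\Upsilon$ invariant}

\begin{proposition}\label{prop:upsilon}
We have $\Upsilon_{K'}(1)<0$.
\end{proposition}

\begin{proof}
For $i\ge1$ put $T=T_{2,4i+1}$. Then $V_0(T)=i$, and $\widehat{HFK}(T)$ is supported in $\delta=-2i$. We first show that
\begin{equation}\label{eq:V0}
V_0(K'\#T)\ge i+1.
\end{equation}

Consider the link $(J\#O)\cup(P\#T)$ in $Y$. By (F3) and Lemma \ref{lem:link}, its group $\widehat{HFL}$ is supported in $\delta\le\delta_J-m-2i$. Its link Floer complex is homotopy equivalent to a free complex generated by $\widehat{HFL}$, and each of the four variables lowers $\delta$ by one. Hence $H_*A_{s,0}$ is supported in
\[
\gr_w\le s+\delta_J-m-2i.
\]

Let $N$ be large and odd. Let $Z=Y\#S^3_N(T)$ be the result of $N$-surgery on $P\#T$, and let $\spin$ be its self-conjugate spin$^c$ structure. Then
\[
d(Z,\spin)=d(Y)+c_{N,0}-2i.
\]
Regard $J\#O$ as a nullhomologous knot in $Z$. A large surgery on it can be computed by either formula in (F2). Comparing the two shows that $H_*A_s(Z,J\#O;\spin)$ is $H_*A_{s,0}$ shifted by $c_{N,0}$. By \eqref{eq:m}, this group is supported in
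\[
\gr_w\le s+\delta_J-m-2i+c_{N,0}\le s+d(Z,\spin)-1.
\]
So Lemma \ref{lem:d} applies. Since $Z_{-1}(J\#O)=S^3_N(K'\#T)$, it gives
\[
c_{N,0}-2V_0(K'\#T)\le d(Y)+c_{N,0}-2i.
\]
As $d(Y)\le-2$, this proves \eqref{eq:V0}. Note that $m$, and hence $K'$, does not depend on $i$.

Now suppose that $\Upsilon_{K'}(1)\ge0$. Then the localized complex of $K'$ contains a homologically nontrivial cycle $y$ of bigrading $(0,0)$, all of whose terms $U^bV^{b'}x$ have $b+b'\ge0$. For large $i$, the cycle $W^iy$ lies in $\mm^{2i}C(K')$. Since $C(T)$ is a free resolution of $\mm^{2i}$, the map
\[
C(K'\#T)\simeq C(K')\otimes_\sR C(T)\longrightarrow\mm^{2i}C(K')
\]
is a quasi-isomorphism. So $H_*A_0(K'\#T)$ has a nontorsion class of degree $-2i$. This contradicts \eqref{eq:V0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Proposition \ref{prop:split} gives the direct summand. Proposition \ref{prop:upsilon} gives $\Upsilon_{K_n}(1)=-\Upsilon_{K'}(1)>0$.

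Take $C=C(K_n)$ to be reduced, and lift $\rho$ to a homogeneous module map $\tilde\rho\colon C\to\sR$. Then $C=\sR z\oplus\ker\tilde\rho$ as a module. The component of $\partial$ from $\ker\tilde\rho$ to $\sR z$ is given by $\tilde\rho\partial$, which is divisible by $W^n$. Deleting this component gives the complex $C^0=\sR\oplus(C/\sR z)$, which agrees with $C$ modulo $W^n$.

Since $z$ generates the horizontal and vertical homology of $C$, the complex $C/\sR z$ becomes acyclic when $U=1$ or $V=1$. So $C^0$ has $\Upsilon\equiv0$, and it is not homotopy equivalent to $C$. All the horizontal and vertical complexes here are homotopy equivalent to $\F[W]$. Flip maps are therefore unique up to homotopy, both over $\F[W]$ and modulo $W^n$. By Theorem \ref{thm:main}, the normal chains of $C$ and $C^0$ lie on the same curve and agree below weight $n$, and they are distinct.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:epsilon}]
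A summand $\sR/W$ in the complex modulo $W$ forces $\varepsilon=0$ \cite{DHST}. So $\varepsilon(K_n)=\varepsilon(K')=0$, which gives the first claim.

By \cite{Hom:cables}, each cable $K'_{p,1}$ has $\varepsilon=\tau=0$. Its $\Upsilon$ function therefore vanishes near $t=0$ \cite{OSS}. Chen \cite{Chen} showed that $\Upsilon_{K'_{p,1}}(t)\le\Upsilon_{K'}(pt)$ for $0\le t\le2/p$, so this function is negative at $t=1/p$. Choose $p_1<p_2<\cdots$ so that, for each $l$, the functions for $p_1,\dots,p_{l-1}$ vanish at $1/p_l$. The functions $\Upsilon_{K'_{p_l,1}}$ are then linearly independent.
\end{proof}

\section{Further considerations}\label{sec:further}

The normal form is defined for curves in split position. For knots in a general 3-manifold this position may have more crossings than almost simple position in the cylinder. The final homotopy of \cite[Section 9.3]{H} can be applied to the normal representative to remove them. We do not address whether the decorated curve depends only on the knot complement \cite[Conjecture 1.6]{H}.

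Theorem \ref{thm:examples} gives two inequivalent chains on the curve of a knot in $S^3$, but only one of them is known to come from a knot. Similarly, we do not know whether the complexes in Theorem \ref{thm:wild} are realized by knots.

\begin{question}
Are there two knots in $S^3$ with the same $(\Gamma,\bhat)$ and different normal bounding chains?
\end{question}

\end{document}
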